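\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\av}[1]{\langle #1\rangle}

\title{T violation in $\Lambda_b\to\Lambda\ell^+\ell^-$ decays with arbitrary strong phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much of the T-odd transverse $\Lambda$ polarization $P_T$ in
$\Lambda_b\to\Lambda l^+l^-$ $(l=e,\mu)$ can be imitated by strong final state
interactions. For massless leptons and to lowest order in $\alpha_{em}$, we find a
necessary and sufficient condition for the angular distribution in a $q^2$ bin to be
compatible with T invariance, with the form factors and long-distance amplitudes left
arbitrary. It gives a sharp ceiling on $P_T$ in terms of three T-even observables.
A value above the ceiling proves T violation from unpolarized $\Lambda_b$ decays alone,
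without $\bar\Lambda_b$ data or any hadronic calculation. Right-handed quark currents can
exceed the ceiling by a factor of $\sqrt2$, whereas no test of this kind exists in
$B\to K^*l^+l^-$.
\end{abstract}

Time-reversal violation (TV) has been seen directly in the $K^0$ and $B^0$ systems
\cite{TV}, and CP violation (CPV) is now established in $\Lambda_b$ decays \cite{LHCbCP}.
The two direct measurements rely on the mixing of neutral mesons, which is not available
for baryons. It is therefore natural to ask whether a baryon decay can reveal TV by
itself, with no comparison to the antibaryon and no appeal to the CPT theorem.
Chen, Geng and Ng \cite{CGN} proposed for this purpose the transverse $\Lambda$
polarization $P_T$ in $\Lambda_b\to\Lambda l^+l^-$. They found that it is suppressed in
the standard model and can reach about $50\%$ with complex right-handed couplings, and they
regarded a large value as a clean signal of TV.

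The difficulty with any triple correlation is that final state interactions (FSI) can also
generate it. In Ref.~\cite{CGN} the long-distance (LD) effects are described by a
helicity-independent shift of one Wilson coefficient. Since then, the full angular
distributions \cite{BFD,BK} and lattice form factors \cite{DM} have become available, the
angular moments have been measured \cite{LHCb}, and further T-odd observables have been
studied \cite{GLW,Das}. The LD amplitudes, however, contain nonfactorizable parts which
are only partly known \cite{FG}. The usual remedies are to estimate the strong phases, to
remove them with the CP-conjugate decay \cite{CPconj}, or to choose a mode in which they
are absent or expected to be small \cite{AR,DA}.

In this paper we show that none of these steps is needed in principle. T invariance
implies an inequality among the $\Lambda_b$ observables which holds for strong phases of
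any size. Together with the usual positivity of spin observables \cite{Artru}, it
describes the T-conserving distributions completely. To our knowledge, neither the
inequality nor the resulting ceiling on $P_T$, Eq.~(\ref{ceiling}) below, has been given
before.

We write the effective Hamiltonian in the notation of Ref.~\cite{CGN},
\begin{align}
{\cal H}&=\frac{G_F\alpha_{em}}{\sqrt2\pi}V_{tb}V_{ts}^*
\left(H_{1\mu}\,\bar l\gamma^\mu l+H_{2\mu}\,\bar l\gamma^\mu\gamma_5 l\right),\nonumber\\
H_{2\mu}&=\bar s\gamma_\mu\left(C_{10}^LP_L+C_{10}^RP_R\right)b\,.
\label{ham}
\end{align}
Besides the $C_{7,9}^{L,R}$ terms, we let $H_{1\mu}$ include the nonlocal contributions of
all four-quark and gluonic operators. As is well known, these produce the lepton pair
through a photon, so at lowest order in $\alpha_{em}$ they leave $H_{2\mu}$ unchanged to
all orders in QCD. We set $m_l=0$ for now and restore it later.

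We quantize all spins along the $\Lambda$ direction $\hat z$ in the $\Lambda_b$ rest frame.
For a $\Lambda_b$ with spin projection $\sigma/2$ $(\sigma=\pm)$, the dilepton has either
$J_z=0$ or $J_z=\sigma$. We call the corresponding amplitudes $V_{0\sigma},V_{1\sigma}$ for
$H_{1\mu}$ and $A_{0\sigma},A_{1\sigma}$ for $H_{2\mu}$. Up to a common normalization, the
latter are \cite{BFD}
\begin{align}
A_{1\sigma}&=C_+x_1+\sigma C_-y_1\,, & A_{0\sigma}&=C_+x_0-\sigma C_-y_0\,,\nonumber\\
x_1&=\sqrt{2s_-}\,f_\perp^V\,, & x_0&=M_+\sqrt{s_-/q^2}\,f_0^V\,,\nonumber\\
y_1&=\sqrt{2s_+}\,f_\perp^A\,, & y_0&=M_-\sqrt{s_+/q^2}\,f_0^A\,,
\label{amp}
\end{align}
where $C_\pm=C_{10}^L\pm C_{10}^R$, $M_\pm=M_{\Lambda_b}\pm M_\Lambda$ and
$s_\pm=M_\pm^2-q^2$. The form factors $f_{0,\perp}^{V,A}$ belong to local currents between
baryons which are stable in QCD, and they are real by the T invariance of QCD. If T is also
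conserved in Eq.~(\ref{ham}), $C_{10}^L$ and $C_{10}^R$ are real up to a common
unobservable phase.

Accordingly, we call a distribution \emph{T-conserving} if it can be obtained with real
functions $A_{i\sigma}(q^2)$ and arbitrary complex functions $V_{i\sigma}(q^2)$. Every
T-invariant theory of the form (\ref{ham}) gives such a distribution. Since any four real
$A_{i\sigma}$ arise from some real form factors, the definition uses no hadronic
information.

To simplify the formulas, from now on $V_{i-}$ and $A_{i-}$ stand for the complex conjugates
of the $\sigma=-$ amplitudes. Let $\av{\cdots}$ be the phase-space integral over a chosen
$q^2$ bin, divided by the rate in that bin. For each $\sigma$, with the index suppressed,
we define $X=(a,d,n,S,D)$ by
\begin{align}
a&=\av{|V_1|^2+|A_1|^2}\,, & d&=2\,\re\av{V_1A_1^*}\,, & n&=\av{|V_0|^2+|A_0|^2}\,,\nonumber\\
S&=\av{V_1V_0^*+A_1A_0^*}\,, & D&=\av{V_1A_0^*+A_1V_0^*}\,.
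\label{X}
\end{align}
We also need $J=\im\av{A_1A_0^*}$. By Eq.~(\ref{amp}) it has the same value for both spins,
\begin{equation}
J=2\,\im(C_{10}^LC_{10}^{R*})\,\av{x_1y_0+y_1x_0}\,,
\label{J}
\end{equation}
and it contains no strong phase.

Let the $l^-$ move along $(\sin\theta,0,\cos\theta)$ in the dilepton rest frame, with
helicity $h/2$. We label $h=+1,-1$ by $R,L$ and put $T_h=(V_1+hA_1)/\sqrt2$ and
$Z_h=(V_0+hA_0)/\sqrt2$. Multiplying by the rotation functions $d^1_{J_z,h}(\theta)$ gives
the $\Lambda$ spinors
\begin{equation}
\psi_{+h}=\begin{pmatrix}hZ_h\sin\theta/\sqrt2\\ T_h(1+h\cos\theta)/2\end{pmatrix},\qquad
\psi_{-h}=\begin{pmatrix}T_h^*(1-h\cos\theta)/2\\ hZ_h^*\sin\theta/\sqrt2\end{pmatrix}
\end{equation}
for $\sigma=+$ and $-$, respectively. For an unpolarized $\Lambda_b$, the $\Lambda$ density
matrix $\rho=\frac32\sum_{\sigma,h}\av{\psi_{\sigma h}\psi_{\sigma h}^\dagger}$ is then
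\begin{align}
\rho_{\uparrow\uparrow}&=\tfrac38\left[2n_+\sin^2\theta+a_-(1+\cos^2\theta)-2d_-\cos\theta\right],\nonumber\\
\rho_{\downarrow\downarrow}&=\tfrac38\left[2n_-\sin^2\theta+a_+(1+\cos^2\theta)+2d_+\cos\theta\right],\nonumber\\
\rho_{\downarrow\uparrow}&=\tfrac{3}{4\sqrt2}\sin\theta\left[(D_++D_-)+(S_+-S_-)\cos\theta\right].
\label{rho}
\end{align}
The decay $\Lambda\to p\pi^-$ measures $\rho$, and hence the ten real numbers in
\begin{equation}
a_\pm\,,\quad d_\pm\,,\quad n_\pm\,,\quad D_++D_-\,,\quad S_+-S_-\,.
\label{obs}
\end{equation}
They are equivalent to the ten angular coefficients of Ref.~\cite{BFD}. The longitudinal
and transverse dilepton fractions are $F_L=n_++n_-$ and $F_T=a_++a_-=1-F_L$, which we take
to be nonzero.

The normal and transverse axes of Ref.~\cite{CGN} are $\hat e_N=\hat x$ and
$\hat e_T=-\hat y$, the latter along $\vec p_{l^-}\times\vec p_\Lambda$. Integrating
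Eq.~(\ref{rho}) over $\cos\theta$, we get the $\Lambda$ polarizations
\begin{equation}
P_N-iP_T=\frac{3\pi}{4\sqrt2}\,(D_++D_-)\,.
\end{equation}
It is convenient to use
\begin{equation}
p_{N,T}=\frac{P_{N,T}}{P_0}\,,\qquad P_0=\frac{3\pi}{4\sqrt2}\sqrt{F_LF_T}\,,\qquad
\beta=\frac{d_++d_-}{F_T}\,.
\label{red}
\end{equation}
Here $\beta$ is the lepton helicity asymmetry of the transverse dileptons. No lepton spin
has to be measured to find it. In terms of the normalized coefficients of Ref.~\cite{BFD}
and the $\Lambda$ decay parameter $\alpha_\Lambda$,
\begin{equation}
F_T=2K_{1cc}\,,\quad |\beta|=\frac{|K_{2c}|}{\alpha_\Lambda K_{1cc}}\,,\quad
|P_N|=\frac{3\pi|K_{4s}|}{4\alpha_\Lambda}\,,\quad
|P_T|=\frac{3\pi|K_{3s}|}{4\alpha_\Lambda}\,.
\end{equation}

Our main result is the following. \emph{A set $X=(a,d,n,S,D)$ can be obtained with real
$A_0$ and $A_1$ if and only if}
\begin{equation}
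G\equiv\begin{pmatrix}a&d&S\\ d&a&D\\ S^*&D^*&n\end{pmatrix}
\ \text{\emph{is positive semidefinite}}
\label{pos}
\end{equation}
\emph{and}
\begin{equation}
|S|^2+(\im D)^2\le a\,n\,.
\label{Tin}
\end{equation}
\emph{Thus a distribution is T-conserving if and only if the numbers in Eq.~(\ref{obs})
come from two sets $X_+$ and $X_-$ which both obey Eqs.~(\ref{pos}) and (\ref{Tin}).}
The first condition holds in any theory of the form (\ref{ham}). The second one is the
whole content of T invariance.

We first show that the conditions are necessary. $G$ is the Gram matrix of the
two-component functions $(V_1,A_1)$, $(A_1,V_1)$ and $(V_0,A_0)$, which gives
Eq.~(\ref{pos}). Next, we apply the Lagrange identity at fixed $q^2$ to the vectors
$(V_1,A_1^*)$ and $(V_0,A_0^*)$:
\begin{equation}
|V_1V_0^*+A_1^*A_0|^2+|V_1A_0^*-A_1^*V_0|^2=(|V_1|^2+|A_1|^2)(|V_0|^2+|A_0|^2)\,.
\end{equation}
The two expressions on the left satisfy $\av{V_1V_0^*+A_1^*A_0}=S-2iJ$ and
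$\im\av{V_1A_0^*-A_1^*V_0}=\im D$. We take the square root and integrate over the bin, using
the triangle inequality on the left and the Cauchy--Schwarz inequality on the right. This
gives, for arbitrary couplings,
\begin{equation}
|S-2iJ|^2+(\im D)^2\le a\,n\,.
\label{gen}
\end{equation}
For real $A_i$ we have $J=0$, and Eq.~(\ref{Tin}) follows.

To show that the conditions are sufficient, we construct the amplitudes. If $a=0$, then
$d=S=D=0$ and a nonzero $V_0$ is all that may be needed. For $a>0$, let $a_{R,L}=(a\pm d)/2$.
Diagonalizing the upper $2\times2$ block of $G$, we see that Eq.~(\ref{pos}) requires
$a_{R,L}\ge0$ and
\begin{equation}
\frac{S+D}{2}=\sqrt{a_R}\,\xi_R^*\,,\quad \frac{S-D}{2}=\sqrt{a_L}\,\xi_L^*\,,\quad
\eta\equiv n-|\xi_R|^2-|\xi_L|^2\ge0
\end{equation}
for some complex $\xi_{R,L}$. We take the amplitudes to be constant on each of two parts of
the bin. After a real rescaling they are vectors in $\mathbb C^2$, and $\av{\cdots}$ is the
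sum over the two components. For complex $u$ and real $v$ with $|u|^2+v^2=1$, we choose
\begin{align}
T_L&=\sqrt{a_L}\,(1,0)\,, & Z_L&=\xi_L\,(1,0)+\sqrt{\eta a_R/a}\;(0,1)\,,\nonumber\\
T_R&=\sqrt{a_R}\,(u^*,-v)\,, & Z_R&=\xi_R\,(u^*,-v)+\sqrt{\eta a_L/a}\;(v,u)\,.
\end{align}
Since $(u^*,-v)$ and $(v,u)$ are orthonormal, we have $\av{|T_h|^2}=a_h$,
$\av{T_hZ_h^*}=(S+hD)/2$ and $\av{|Z_R|^2+|Z_L|^2}=n$. Hence $X$ is reproduced for every
$u$ and $v$. From $A_1=(T_R-T_L)/\sqrt2$ and $A_0=(Z_R-Z_L)/\sqrt2$ we find
\begin{align}
2J&=\im S-\im\Omega\,,\nonumber\\
\Omega&\equiv\av{T_LZ_R^*-Z_LT_R^*}=\omega u+\sqrt{a\eta}\;v\,,\qquad
\omega=\sqrt{a_L}\,\xi_R^*-\sqrt{a_R}\,\xi_L\,.
\end{align}
The combination orthogonal to $\omega$ is
$\sqrt{a_R}\,\xi_R^*+\sqrt{a_L}\,\xi_L=\re S+i\,\im D$, so that
$|\omega|^2+(\re S)^2+(\im D)^2=a(|\xi_R|^2+|\xi_L|^2)$. Therefore
\begin{equation}
\max_{u,v}|\Omega|^2=|\omega|^2+a\eta=an-(\re S)^2-(\im D)^2\ge(\im S)^2\,,
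\end{equation}
where the last step is Eq.~(\ref{Tin}). We fix $u$ and $v$ at the maximum. A common phase
of $T_R$ and $Z_R$ leaves $X$ unchanged and rotates $\Omega$, so we can arrange
$\im\Omega=\im S$, that is, $J=0$. The Gram matrix of $A_1$ and $A_0$ is then real, and by
the Gram--Schmidt procedure some unitary transformation of $\mathbb C^2$ makes both vectors
real. Applied to all the amplitudes, it does not change $X$. This completes the proof.

We now turn the result into a bound on $P_T$. The sum $X_++X_-$ obeys Eq.~(\ref{pos}).
By the triangle and Cauchy--Schwarz inequalities, it also obeys Eq.~(\ref{gen}) with $J$
replaced by $2J$. We write
\begin{equation}
p=p_N-ip_T\,,\qquad z=\frac{S_++S_-}{\sqrt{F_LF_T}}\,,\qquad j=\frac{2J}{\sqrt{F_LF_T}}\,.
\end{equation}
Taking the Schur complement of the middle entry of $G$, the two conditions become
$|\beta|\le1$, $|p|\le1$ and
\begin{equation}
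|z-\beta p|\le\sqrt{(1-\beta^2)(1-|p|^2)}\,,\qquad |z-2ij|\le\sqrt{1-p_T^2}\,.
\end{equation}
The number $z$ is not measured, but it has to lie in both discs. They meet if and only if
\begin{equation}
|\beta p-2ij|\le{\cal R}\equiv\sqrt{1-p_T^2}+\sqrt{(1-\beta^2)(1-|p|^2)}\,.
\label{disc}
\end{equation}
T invariance thus requires $|\beta p|\le{\cal R}$. Conversely, if this holds, we may take
$X_-=0$ and any $z$ common to the two discs, and the construction above gives a
T-conserving distribution with the prescribed $F_L$, $\beta$, $P_N$ and $P_T$.

It remains to solve $|\beta p|\le{\cal R}$ for $p_T$. It holds at $p_T=0$, and the left side
grows with $p_T^2$ while the right side falls. At the largest possible value,
$p_T^2=1-p_N^2$, it reads $|\beta|\le|p_N|$, so in that case there is no restriction. For
$|p_N|<|\beta|$ we set $|\beta|=\sin\chi$ and $|p|=\sin\tau$, with $\chi,\tau\in[0,\pi/2]$.
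Equality means $-\cos(\chi+\tau)=\sqrt{1-p_T^2}$. It follows that
$p_T^2=\sin^2(\chi+\tau)$ and
$p_N^2=\sin^2\tau-\sin^2(\chi+\tau)=-\sin\chi\,\sin(\chi+2\tau)$. The angle $\chi+2\tau$
therefore lies in $[\pi,3\pi/2]$, and its cosine is $-\sqrt{1-p_N^4/\beta^2}$. Inserting
this in $2p_T^2=1-\cos[(\chi+2\tau)+\chi]$, we obtain the sharp ceiling
\begin{equation}
P_T^2\le\frac{P_0^2}{2}\left[1-p_N^2+\sqrt{(1-\beta^2)\left(1-\frac{p_N^4}{\beta^2}\right)}\,\right]
\qquad(|p_N|<|\beta|)\,.
\label{ceiling}
\end{equation}
The right side contains only T-even observables. For $|\beta|=1$ the ceiling is the ellipse
$p_N^2+2p_T^2\le1$, whereas positivity allows the circle $p_N^2+p_T^2\le1$.

We note that Eqs.~(\ref{pos}) and (\ref{Tin}) are unchanged under $(d,S)\to(-d,-S)$.
Applying this to $X_-$ before adding, we see that Eq.~(\ref{ceiling}) is also valid with
$\beta$ replaced by $(d_+-d_-)/F_T=4A_{FB}/(3F_T)$, where $A_{FB}$ is the lepton
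forward--backward asymmetry.

From $|p|\le1$, the polarization can never be larger than
\begin{equation}
|P_T|\le P_0\le\frac{3\pi}{8\sqrt2}\simeq83\%\,.
\label{max}
\end{equation}
For $F_L=1/2$ and $P_N=0$, T-conserving amplitudes reach this value at $\beta=0$, and they
still reach $3\pi/16\simeq59\%$ at $|\beta|=1$. Consequently, the $50\%$ of
Ref.~\cite{CGN}, taken alone, signals TV only within a model of the LD effects. It becomes
a model-independent signal when $F_L$, $P_N$ and $\beta$ place it above the ceiling.

A violation also bounds the weak phase $\delta=\arg(C_+/C_-)$. By Eq.~(\ref{amp}),
$\sum_\sigma|A_{i\sigma}|^2=2(|C_+|^2x_i^2+|C_-|^2y_i^2)$, and the bin integrals of these
sums are at most $F_T$ for $i=1$ and $F_L$ for $i=0$. Since
$|J|=|C_+C_-\sin\delta|\,|\av{x_1y_0+y_1x_0}|$, the Cauchy--Schwarz inequality gives
$|j|\le|\sin\delta|$. With $|\beta p-2ij|^2=\beta^2p_N^2+(\beta p_T+2j)^2$,
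Eq.~(\ref{disc}) leads to
\begin{equation}
|\sin\delta|\ge\frac12\left(|\beta p_T|-\sqrt{{\cal R}^2-\beta^2p_N^2}\right).
\end{equation}
The right side is positive exactly when the ceiling is exceeded.

We next show that weak phases can indeed violate these conditions. Suppose that the leptons
are purely left-handed, $V_i=-A_i$, and consider a fixed $q^2$. Then $d_\sigma=-a_\sigma$.
For any $X_\sigma$ which fits the data and obeys Eq.~(\ref{pos}), the vector $(1,1,0)$ is a
null vector of $G$, which forces $D_\sigma=-S_\sigma$. Hence Eq.~(\ref{obs}) determines
$S_+$ and $S_-$ separately, and they take their true values $S=2\av{A_1A_0^*}$. For each
spin this gives
\begin{equation}
|S|^2+(\im D)^2-an=4J^2\,.
\label{viol}
\end{equation}
By Eq.~(\ref{J}), \emph{every} nonzero $\im(C_{10}^LC_{10}^{R*})$ then produces a
distribution which no FSI can imitate, provided that $x_1y_0+y_1x_0\ne0$. The proviso holds
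below the endpoint whenever the four form factors have the same sign, as they do in lattice
QCD \cite{DM}. The normalized T-conserving distributions form a compact set. For amplitudes
continuous in $q^2$, the violation therefore survives in sufficiently narrow bins and for
sufficiently small $V_i+A_i$. We recall that the leptons are mostly left-handed at large
$q^2$ in the standard model.

To see the size of the effect, we take $C_{10}^R=iC_{10}^L$ and let the helicity amplitudes
of $H_{1\mu}$ be those of $H_{2\mu}$ times a complex number $c$. This is the low-recoil
approximation of Ref.~\cite{BFD} when the right- and left-handed effective vector
coefficients also have the ratio $i$. From Eqs.~(\ref{amp}) and (\ref{X}), at fixed $q^2$,
\begin{equation}
\beta=\frac{2\,\re c}{1+|c|^2}\,,\qquad p=\beta e^{i\phi}\,,\qquad
\phi=\arg\left[(x_1-iy_1)(x_0-iy_0)\right].
\end{equation}
The condition $|\beta p|>{\cal R}$ becomes $2\beta^2-1>\sqrt{1-\beta^2\sin^2\phi}$, or
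\begin{equation}
\beta^2>1-\tfrac14\sin^2\phi\,.
\label{ex}
\end{equation}
For $c=-1$, $|P_T|$ is $\sqrt2$ times the ceiling. No larger ratio is possible, because the
bracket in Eq.~(\ref{ceiling}) is at least $1-p_N^2$.

For a numerical illustration we set the four form factors equal, which corresponds to
$F_2=0$ in the heavy quark parametrization used in Ref.~\cite{CGN}. With
$M_{\Lambda_b}=5.620$~GeV, $M_\Lambda=1.116$~GeV and $q^2=16$~GeV$^2$, we have
$(x_1,y_1,x_0,y_0)\propto(2.928,\,7.665,\,3.486,\,6.103)$, so that $F_L=0.423$ and
$\sin^2\phi=0.598$. At $c=-1$ we find $|P_N|=52\%$ and $|P_T|=64\%$, while FSI could give at
most $|P_T|=45\%$ for the same T-even observables. No fine tuning of $c$ is involved, since
Eq.~(\ref{ex}) holds for all real $c$ between $-3/2$ and $-2/3$. In the limit
$M_\Lambda\to0$ we have $x_i=y_i$, and the case $c=-1$ saturates Eq.~(\ref{max}) at
$q^2=M_{\Lambda_b}^2/2$. These couplings serve only as an example and are not a fit to the
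$b\to s$ data.

The lepton mass changes the test by a small and controlled amount. The lepton helicity
amplitudes \cite{BK} give three incoherent contributions. The pairs with $h=\pm1$ are
described as before, with $A_i$ multiplied by the real factor $\sqrt{1-4m_l^2/q^2}$. The
spin-singlet pairs add to $\rho$ a nonnegative diagonal matrix independent of $\theta$,
which in Eq.~(\ref{rho}) only increases $a_\sigma$ and $n_\sigma$. The triplet pairs with
zero helicity have the amplitudes $U_i\,d^1_{J_z,0}(\theta)$, where
$U_i=\sqrt{2m_l^2/q^2}\;V_i$. Matching their contribution to Eq.~(\ref{rho}), we get
$\Delta d_\sigma=\Delta D_\sigma=0$ and
\begin{align}
\Delta a_\sigma&=2\av{|U_{0,-\sigma}|^2}\,,\qquad
\Delta n_\sigma=\av{|U_{1,-\sigma}|^2-|U_{0\sigma}|^2}\,,\nonumber\\
\Delta S_\sigma&=-2\av{U_{1\sigma}U_{0\sigma}^*}\,.
\end{align}
Let $\epsilon=4m_l^2/q^2_{\min}$, where $q^2_{\min}$ is the lower edge of the bin. Then
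$\sum_{i,\sigma}\av{|U_{i\sigma}|^2}\le\epsilon/2$, so that
$|\Delta S_\sigma|\le\epsilon/2$, $\Delta n_\sigma+\epsilon\ge\epsilon/2$ and
$\Delta a_\sigma+\epsilon\ge\epsilon$. The shifted triplet part thus obeys
Eqs.~(\ref{pos}) and (\ref{Tin}) by itself, and these conditions are preserved by addition.
They therefore remain necessary for T invariance at $m_l\ne0$, once $\epsilon$ is added to
each measured $a_\sigma$ and $n_\sigma$. In Eqs.~(\ref{red}) and (\ref{ceiling}) this
amounts to $F_{L,T}\to F_{L,T}+2\epsilon$. For muons with $q^2\ge15$~GeV$^2$,
$\epsilon=0.003$.

We remark that the test has no analogue in $B\to K^*(\to K\pi)l^+l^-$ with massless leptons
and a P-wave $K\pi$ pair. Egede et al.\ \cite{Egede} showed that this distribution depends
on the transversity amplitudes $B^{L,R}_k$ only through the Hermitian scalar products of
\begin{equation}
w_0=(B_0^L,B_0^{R*})\,,\quad w_\parallel=(B_\parallel^L,B_\parallel^{R*})\,,\quad
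w_\perp=(B_\perp^L,-B_\perp^{R*})\,.
\end{equation}
It is thus invariant under a common $U(2)$ transformation of the three vectors. The axial
amplitudes $B_k^R-B_k^L$ are real if and only if $e_+^\dagger w_0$,
$e_+^\dagger w_\parallel$ and $e_-^\dagger w_\perp$ are real, where $e_\pm=(1,\pm1)/\sqrt2$.
By the $U(2)$ freedom, $e_\pm$ may be replaced by any orthonormal basis. The first two
requirements are homogeneous linear equations for the four real components of $e_+$, so they
have a solution of unit length. The third is met by choosing the phase of $e_-$. Hence every
such distribution is T-conserving, whatever the weak phases are. The baryonic mode differs
because the $\Lambda$ spin gives access to both the real and imaginary parts of the
interference terms $S$ and $D$.

The test has a cost. Any $X$ with $a,n>0$ and $d=S=D=0$ is an interior point of the region
defined by Eqs.~(\ref{pos}) and (\ref{Tin}). T invariance therefore imposes no polynomial
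equality on the ten observables, and only inequalities are available. By Eq.~(\ref{viol}),
their violation is of second order in a small weak phase. For such a phase the comparison
with $\bar\Lambda_b$ remains more sensitive, although what it measures is CPV. We have also
left out tensor lepton currents and corrections of relative order $\alpha_{em}$, which would
have to be included in interpreting a small violation.

The published LHCb moments \cite{LHCb} are CP averages, in which $J$ cancels. The test
requires the same moments to be extracted for $\Lambda_b$ and $\bar\Lambda_b$ separately,
and either sample can then be used alone. If the $\Lambda_b$ is polarized, as at a $Z$
factory, the test is simpler and stronger. After averaging over rotations about $\hat z$,
$X_\sigma$ enters Eq.~(\ref{rho}) with the weight $1+\sigma\vec P_{\Lambda_b}\cdot\hat z$.
The sets $X_+$ and $X_-$ are then measured separately, and Eq.~(\ref{Tin}) applies to each
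of them directly. For proportional amplitudes at fixed $q^2$, it is violated by
$4(\re c)^2J^2$, so the leptons need not be predominantly left-handed.

\end{document}
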